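\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eqdef}{\mathrel{\mathop:}=}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\newcommand{\case}[1]{\par\smallskip\emph{#1}}

\begin{document}

\title[Ryser's conjecture at $(4,3)$]
{Ryser's conjecture for four-partite hypergraphs with matching number three, and a bound for every matching number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the case $(r,\nu)=(4,3)$ of Ryser's conjecture: a $4$-partite $4$-uniform hypergraph with matching number $\nu=3$ has vertex-cover number $\tau\le 9$.  The bound is sharp, and it implies the case $(4,2)$, recently settled by White.  For arbitrary matching number we prove $\tau\le(4-\frac1{22})\nu$, an explicit form of a theorem of Haxell and Scott.  The main step towards the first result is a projection bound for extremal hypergraphs with matching number two.
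\end{abstract}

\maketitle

%------------------------------------------------------------------
\section{Introduction}
%------------------------------------------------------------------

Let $\tau(H)$ be the least number of vertices meeting all edges of a hypergraph $H$, and let $\nu(H)$ be the largest number of pairwise disjoint edges.  According to Ryser's conjecture (see~\cite{Henderson}),
\begin{equation}\label{eq:ryser}
  \tau(H)\le (r-1)\,\nu(H)
\end{equation}
whenever $H$ is $r$-partite and $r$-uniform.  For $r=2$ this is K\H{o}nig's theorem, and Aharoni~\cite{Aharoni} proved it for $r=3$.  For intersecting hypergraphs, where $\nu=1$, it is due to Gy\'arf\'as~\cite{Gyarfas} when $r=4$ and to Tuza~\cite{Tuza79} when $r=5$; both cases are reproved in~\cite{DKMS}.  Counterexamples have recently been announced for certain large $r$~\cite{OpenAI}, but they leave the first open uniformity, $r=4$, untouched.

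Two integral bounds are known for $r=4$ and $\nu\ge2$.  Haxell and Scott~\cite{HS} improved the trivial inequality $\tau\le4\nu$ to $\tau\le(4-\varepsilon)\nu$ for some $\varepsilon>0$, which their statement leaves unspecified.  White~\cite{White} proved~\eqref{eq:ryser} for $(r,\nu)=(4,2)$, a case that Tuza had claimed without proof.  Deleting the vertices of one edge and applying White's theorem gives $\tau\le10$ when $\nu=3$.

We obtain the conjectured value at $\nu=3$, and an explicit constant for all $\nu$.

\begin{theorem}\label{thm:main}
If $H$ is a $4$-partite $4$-uniform hypergraph with $\nu(H)\le3$, then $\tau(H)\le 3\nu(H)$.
\end{theorem}

\begin{theorem}\label{thm:general}
If $H$ is any $4$-partite $4$-uniform hypergraph, then $\tau(H)\le\bigl(4-\frac1{22}\bigr)\nu(H)$.
\end{theorem}

The proof of Theorem~\ref{thm:main} starts as White's does, by applying K\H{o}nig's theorem to a projection onto two parts, a device that goes back to Tuza (see~\cite[\S3]{DKMS}).  White bounds the projected matching number of an extremal intersecting family.  We need such bounds for extremal hypergraphs with matching number two, and prove them in Propositions~\ref{prop:seven} and~\ref{prop:eight}.  For Theorem~\ref{thm:general} we follow the plan of Haxell and Scott, saving one vertex on a positive proportion of the edges of a maximum matching.  Here the saving comes from packing configurations of only five edges (Lemma~\ref{lem:saving}).

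%------------------------------------------------------------------
\section{Three lemmas}
%------------------------------------------------------------------

All hypergraphs are finite, $4$-partite and $4$-uniform, with parts $V_1,\dots,V_4$, and are identified with their edge sets.  The vertex of an edge $e$ in $V_i$ is $e_i$.  For a vertex set $X$, let $G-X$ consist of the edges of $G$ avoiding $X$; then $\tau(G-X)\ge\tau(G)-\abs X$.  In particular, $G-e$ consists of the edges \emph{disjoint} from $e$.  An edge \emph{blocks} a family if it meets every member of that family.  We use the intersecting case in the following form.

\begin{theorem}[Gy\'arf\'as~\cite{Gyarfas}]\label{thm:gy}
If $\tau(G)\ge4$, then $G$ has two disjoint edges.
\end{theorem}

As in~\cite{White}, the pair $e_1e_2$ is the \emph{base} of $e$ and $e_3e_4$ is its \emph{label}.  A \emph{base matching} is a set of edges with pairwise disjoint bases, and a \emph{label matching} is a set of edges with pairwise disjoint labels.  The following facts, and their versions with bases and labels interchanged, will be used without comment.
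\begin{itemize}
\item By K\H{o}nig's theorem, $G$ has a base matching with $\tau(G)$ edges.
\item The base of an edge meets at most two members of a base matching.
\item The edges of an intersecting base matching have a common label vertex, because pairwise intersecting edges of a bipartite multigraph have a common vertex.
\end{itemize}
A base matching with a common label vertex $c$ is a \emph{star} with \emph{center} $c$.  The other label vertex of an edge of the star is its \emph{leaf}; leaves may repeat.  If an edge avoids $c$ and blocks a star of $s\ge3$ edges, then it contains a leaf occurring at least $s-2$ times.

Call an edge of $G$ \emph{universal} if it blocks $G$.  Part (a) of the next lemma is the counting argument from the intersecting case.

\begin{lemma}[Universal edges]\label{lem:univ}
Let $\tau(G)\ge4$.
\begin{enumerate}
\item[(a)] No four universal edges of $G$ form a label matching.
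\item[(b)] If $e$ is universal, then $G$ has two disjoint edges, one of which meets the base of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Four such edges have a common base vertex, say $a\in V_1$.  An edge avoiding $a$ meets at most two of them in its label, so it contains a vertex of $V_2$ that lies in at least two of them.  There are at most two such vertices, and hence $\tau(G)\le3$.

(b) Suppose not, so that every edge meeting the base of $e$ is universal.  Take disjoint $f,g\in G$.  Their bases avoid $e$, so we may assume $f_3=e_3$ and $g_4=e_4$.  An edge that avoids the label of $e$ meets the base of $e$, and so it meets both $f$ and $g$.  Its base meets at most one of them, so it contains $f_4$ or $g_3$.

Take a label matching of four edges.  Two of them, $u$ and $u'$, avoid the label of $e$; we may assume $f_4\in u$ and $g_3\in u'$.  Then $u$ meets $g$ in the base, and $u'$ meets $f$ in the base.  The bases of $u$ and $u'$ intersect, and those of $e,f,g$ are pairwise disjoint.  So, up to exchanging $V_1$ and $V_2$, the bases of $u$ and $u'$ are $e_1g_2$ and $e_1f_2$.  The other two edges of the label matching meet both of these bases, and therefore contain $e_1$.  Thus all four edges are universal, contrary to (a).
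\end{proof}

Call $J$ \emph{tight} if $\nu(J)\le2$ and $\tau(J)\ge6$.  In a tight hypergraph, any two disjoint edges together meet every edge.  Moreover, $J-e$ is intersecting with $\tau(J-e)\ge2$ for every $e\in J$, and $\tau(J-X)\ge4$ whenever $\abs X\le2$.

\begin{lemma}[Star lemma]\label{lem:star}
Let $J$ be tight, let $e\in J$, and let $\Sigma\subseteq J-e$ be a base matching with $s\ge4$ edges.  Then $\Sigma$ is a star, and the following hold.
\begin{enumerate}
\item[(a)] Some label occurs at least $s-2$ times in $\Sigma$.
\item[(b)] If a label $cx$ occurs at least three times in $\Sigma$, then $e$ is a universal edge of $J-\{c,x\}$.
\item[(c)] No label occurs four times in $\Sigma$.  In particular, $s\le5$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $J-e$ is intersecting, $\Sigma$ is a star and every edge of $J-e$ blocks it.  Some edge of $J-e$ avoids the center, which gives (a).  In (b), every edge of $J-e$ must contain $c$ or $x$, while $e$ contains neither.

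Suppose that $cx$ occurs four times.  By (b) and Lemma~\ref{lem:univ}(b), there are two disjoint edges in $J-\{c,x\}$ with one of their four base vertices in $e$.  They meet at most three edges of $\Sigma$ labeled $cx$, contradicting $\nu(J)\le2$.
\end{proof}

We say that a vertex \emph{lies in} a family if it belongs to one of its edges.

\begin{lemma}[Three blockers]\label{lem:three}
Let $P$ be a star of three edges.  Suppose that three edges form a label matching, and that each avoids the center of $P$ and blocks $P$.  Then all their base vertices lie in $P$, and two of them are disjoint.
\end{lemma}

\begin{proof}
Each blocker contains a leaf, so $P$ has three distinct leaves, one in each blocker.  A blocker containing the leaf of $n\in P$ has its base vertices in the two edges of $P$ other than $n$.  Hence no vertex is common to the three bases, and so two of the bases are disjoint.
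\end{proof}

%------------------------------------------------------------------
\section{Two projection bounds}
%------------------------------------------------------------------

The \emph{label graph} of a base matching $N$ is the bipartite multigraph $L$ formed by its labels, without isolated vertices.  We identify the edges of $L$ with the members of $N$, and write $d(v)$ for the degree of $v$ in $L$, with $d(v)=0$ for $v\notin V(L)$.  Members of $N$ are disjoint exactly when their labels are, so $L$ has a vertex cover of size $\nu(N)$.

\begin{proposition}\label{prop:seven}
In a tight hypergraph, the label graph of a base matching with seven edges has at most six vertices.
\end{proposition}

\begin{proof}
Let $J$ be tight, and suppose that $N\subseteq J$ is a base matching with $\abs N=7$ and $\abs{V(L)}\ge7$.  If $N$ is a star with center $c$, then all leaves other than some leaf $x$ have degree one.  Two disjoint edges of $J-\{c,x\}$ then meet at most six members of $N$, which is impossible.

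So $L$ has a minimum cover $\{c,c'\}$.  Let $P$ be the star of members of $N$ containing $c$ but not $c'$, let $P'$ be the star of those containing $c'$ but not $c$, and let $q$ be the number containing both.  Assume $\abs P\ge\abs{P'}\ge1$ and $c\in V_3$.  The $7-q$ edges of $P\cup P'$ have at least five distinct leaves, so
\begin{equation}\label{eq:excess}
  \sum_{w\text{ a leaf}}\bigl(d(w)-1\bigr)\le 2-q .
\end{equation}
A leaf of both stars is \emph{shared}.  Shared leaves can occur only if $c'\in V_3$, and then $q=0$.

\step{The possible sizes.}
Some $n\in P'$ has a leaf that is not shared.  Otherwise $P$ has at least five distinct leaves, and any edge of $P'$ misses four edges of $P$ with distinct labels, contrary to Lemma~\ref{lem:star}(a).  Thus $P\subseteq J-n$.  By Lemma~\ref{lem:star}, $\abs P\le5$, and if $\abs P\ge4$ then some leaf occurs at least $\abs P-2$ times in $P$.  Together with~\eqref{eq:excess}, this leaves
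\[
 (\abs P,\abs{P'},q)\in\{(5,2,0),\ (4,3,0),\ (4,2,1),\ (3,3,1),\ (3,2,2)\}.
\]

\step{Every edge of $G\eqdef J-\{c,c'\}$ blocks $P$ or $P'$.}
The members of $N$ missed by $g\in G$ pairwise intersect.  If they include edges of both stars, then they all contain one shared leaf $w$.  In that case $7\le2+d(g_4)+d(w)$ with $g_4\ne w$, contrary to~\eqref{eq:excess}.

\step{Case 1: $(5,2,0)$.}
By~\eqref{eq:excess}, the leaves of $P$ are $x,x,x,y,y'$ with $x,y,y'$ distinct, and no leaf is shared.  Write $P'=\{n,n'\}$.  Both $n$ and $n'$ are universal in $J-\{c,x\}$, by Lemma~\ref{lem:star}(b).  Lemma~\ref{lem:univ}(b) gives disjoint $f,g\in J-\{c,x\}$ with one of their four base vertices in $n$.  Together they meet all of $P$, so their other three base vertices lie in the edges labeled $cx$, and $\{f_4,g_4\}=\{y,y'\}$.  Now $n'$ can meet $f\cup g$ only in $V_3$.  So it misses $f$ or $g$, a contradiction.

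\step{Case 2: $(4,3,0)$.}
Take a label matching of four edges in $G$.  Suppose that two of them block $P$.  Each contains a repeated leaf, so $P$ has leaves $x,x,y,y$.  The blocker containing $x$ has its base vertices in the edges labeled $cy$, and vice versa, so the two blockers are disjoint.  By~\eqref{eq:excess} the leaves of $P'$ are distinct, so each blocker meets at most one of the three edges of $P'$.  This contradicts $\nu(J)\le2$.

Hence at least three of the four edges block $P'$.  Each of these contains a leaf of $P'$, so there are exactly three, and the fourth edge blocks $P$.  By Lemma~\ref{lem:three}, two of the three are disjoint and have all their base vertices in $P'$.  Together these two meet all of $P$, so they contain every leaf of $P$.  But the fourth edge also contains a leaf of $P$, a contradiction.

\step{Case 3: $(4,2,1)$.}
Here $c'\in V_4$, the leaves of $P$ are $x,x,y,y'$ with $x,y,y'$ distinct, and the edges $n,n'$ of $P'$ have distinct leaves $z,z'\in V_3$, respectively.  No edge of $J-\{c,x\}$ blocks $P$, so each meets both $n$ and $n'$.  Put $F\eqdef J-\{c,x,c'\}$.  An edge of $F$ avoiding $z$ has a base vertex in $n$, and one avoiding $z'$ has a base vertex in $n'$.

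Consider the five members of $N$ containing $c$.  An edge of $J-\{c,x\}$ meets at most three of them.  An edge of $F$ meets at most two, and at most one if its base is contained in $n\cup n'$.  In particular $F$ is intersecting.  Since $J-\{c,x\}$ has two disjoint edges, it has an edge $f$ meeting three of the five.  This edge contains $c'$ and has both base vertices in $P$.  Every edge of $F$ with base in $n\cup n'$ meets $f$, because $1+3<5$, and so it contains $f_3$.

As $\tau(F)\ge3$, there is a label matching of three edges in $F$, and they have a common base vertex.  One of them avoids both $z$ and $z'$, so the common vertex belongs to $n\cup n'$, say to $n$.  Two of them avoid $z'$, and these have their bases in $n\cup n'$.  Both contain $f_3$, a contradiction.

\step{Case 4: $(3,3,1)$.}
All leaves other than some leaf $z$ have degree one.  So an edge of $G-\{z\}$ has both base vertices in the star that it blocks, and it misses the edge labeled $cc'$.  Hence $G-\{z\}$ is intersecting.  It contains a label matching of three edges.  These have a common base vertex, so they block the same star, contrary to Lemma~\ref{lem:three}.

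\step{Case 5: $(3,2,2)$.}
All leaves have degree one, so an edge of $G$ has both base vertices in $P$ or at least one in $P'$.  Take two disjoint edges of $G$.  Their bases must meet both edges labeled $cc'$, so each has one base vertex in such an edge and the other in $P'$.  They therefore meet at most two edges of $P$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:eight}
A tight hypergraph has no base matching with eight edges.
\end{proposition}

\begin{proof}
Suppose that $N$ is such a base matching in a tight hypergraph $J$.  By Lemma~\ref{lem:star}(c),
\begin{equation}\label{eq:meetthree}
  \text{every edge of $J$ meets at least three members of $N$.}
\end{equation}
So $V(L)$ covers $J$, and $\abs{V(L)}\ge6$.  If $\abs{V(L)}\ge7$, we can delete an edge and keep at least seven vertices: either $L$ has a cycle, possibly of length two, or it is a forest with at least nine vertices.  By Proposition~\ref{prop:seven}, therefore, $\abs{V(L)}=6$.

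Take a label matching of six edges in $J$.  Each contains exactly one vertex of $L$; let $u^v$ be the one containing $v$.  It meets at most $d(v)+2$ members of $N$.

\step{Case 1: $L$ has minimum degree at least two.}
Let $\{c,c'\}\subseteq V(L)$ be a cover of $L$ of size two.  The degrees of the other four vertices sum to at most eight.  So they all equal two, and $N$ is the disjoint union of stars $P$ and $P'$ with centers $c$ and $c'$; say $\abs P\ge\abs{P'}$.  No label occurs three times, so by Lemma~\ref{lem:star}(a) each edge of $J$ misses at most four members of $N$.  An edge of $P'$ meets at most one edge of $P$, so $\abs P\le5$.  For each of the four leaves $v$, the edge $u^v$ misses exactly four members of $N$.  These form a star, with center $c$ or $c'$, so $u^v$ blocks $P'$ or $P$.

If $\abs P=5$, then all four of these edges block $P'$, which has at most three leaves.  This is impossible.  If $\abs P=4$, then for each leaf $v$ the four edges met by $u^v$ form one of the two stars.  So $P$ has leaves $x,x,y,y$, the base vertices of $u^x$ lie in the edges labeled $cy$, and vice versa.  Then $u^x$, $u^y$ and any edge of $P'$ are pairwise disjoint, a contradiction.

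\step{Case 2: some vertex $v$ has $d(v)=1$.}
Put $e\eqdef u^v$.  By~\eqref{eq:meetthree}, $e$ meets exactly three members of $N$, say $n\ni e_1$, $n'\ni e_2$ and $n''\ni v$.  By Lemma~\ref{lem:star}, the other five form a star $\Sigma$ with labels $cx,cx,cx,cy,cy'$, where $y,y'\ne x$ and possibly $y=y'$.  Assume $c\in V_3$.  The edge $e$ is universal in $G\eqdef J-\{c,x\}$, and
\begin{equation}\label{eq:basethree}
  \text{the bases of two disjoint edges of $G$ together meet all three $cx$-edges of $\Sigma$.}
\end{equation}

Let $W\eqdef V(L)\setminus\{c,x\}$.  The four edges $u^w$ with $w\in W$ belong to $G$, and each has a base vertex in $e$.  By~\eqref{eq:basethree} they pairwise intersect, so they have a common base vertex.  One of them is $e$, so we may assume that all four contain $e_1$.

\case{Case 2a: $y=y'$.}  Write $W=\{v,y,t,t'\}$.  Neither $t$ nor $t'$ lies in $\Sigma$.  Since $u^t$ already meets $n$ at $e_1$, condition~\eqref{eq:meetthree} puts $t$ in $n'$ or $n''$, and the same holds for $t'$.  So, up to exchanging $t$ and $t'$, either $n'$ has label $\{t,t'\}$ or $n''$ has label $\{v,t\}$.  That edge misses all of $\Sigma$, so~\eqref{eq:meetthree} shows that $n'$ and $n''$ intersect.  As $d(v)=1$, in either case the labels of both $n'$ and $n''$ are contained in $\{v,t,t'\}$.  Thus both miss all of $\Sigma$.

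The edge $u^y$ can meet $n'$, $n''$ and the $cx$-edges of $\Sigma$ only in $V_2$.  So it misses one of $n',n''$ and one of these $cx$-edges.  This gives three disjoint edges, a contradiction.

\case{Case 2b: $y\ne y'$.}  Write $W=\{v,y,y',t\}$.  Suppose that $f\in G$ is disjoint from $u^w$, where $w\in W$.  By~\eqref{eq:basethree}, the vertices $f_1,f_2,u^w_2$ lie in the three $cx$-edges of $\Sigma$, one in each.  The remaining two edges of $\Sigma$ must also be met, so $\{f_4,u^w_4\}=\{y,y'\}$.  Hence $w\in\{y,y'\}$, and $f$ can meet $e$ only at $e_3$.  It follows that $u^t$ is universal in $G$, and that every edge of $G-\{e_1,e_3\}$ meets all four edges $u^w$.

By Lemma~\ref{lem:univ}(a), such a disjoint pair does exist; say $f$ is disjoint from $u^y$.  The label $e_3y'$ of $f$ avoids $u^t$, and $f_1\ne e_1$, so $u^t_2=f_2$.  Thus $u^t_2$, $u^y_2$ and $u^v_2=e_2$ are distinct, and at most one vertex of $V_2$ belongs to two of the four edges $u^w$.  Every edge of $G-\{e_1,e_3\}$ must contain such a vertex.  So $\tau(G)\le3$, a contradiction.
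\end{proof}

%------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:main}}
%------------------------------------------------------------------

The truncated projective plane of order three has $\nu=1$ and $\tau=3$, and both parameters add over vertex-disjoint unions.  After adding copies of it, we may assume $\nu(H)=3$.  Suppose that $\tau(H)\ge10$.  Then $H-e$ is tight for every $e\in H$.  Fix a base matching $N$ with ten edges, let $L$ be its label graph, and fix a label matching $U$ with ten edges.

\step{Step 1: every edge meets at least three members of $N$.}
This is Proposition~\ref{prop:eight} applied to $H-e$.  It follows that $V(L)$ covers $H$, so $\abs{V(L)}\ge10$.  Taking $e\in N$ shows that every component of $L$ has at least three edges.

\step{Step 2: some edge meets exactly three members of $N$.}
Let $T$ be a cover of $L$ with $\abs T\le3$.  The degrees of the vertices outside $T$ sum to at most ten, and at least seven edges of $U$ avoid $T$.  One of these, $e$, has $d(e_3)+d(e_4)\le1$, and so it meets at most three members of $N$.

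\step{Step 3: the three members form a claw.}
A \emph{claw} is a component of $L$ isomorphic to $K_{1,3}$.  Let $e$ be any edge meeting exactly three members of $N$.  We claim that these form a claw and that $\abs{V(L)}=10$.

For a multigraph $K$, put $\chi(K)\eqdef\abs{V(K)}-\abs{E(K)}$.  Let $L'$ be the label graph of $N-e$.  Then $\chi(L)\ge0$, whereas $\chi(L')\le-1$ by Proposition~\ref{prop:seven}.  If a component $K$ of $L$ has an edge in $L'$, then $\chi(K\cap L')\ge\chi(K)$, because $K$ can be built from $K\cap L'$ by adding edges that each bring at most one new vertex.  So some component $K_0$ has no edge in $L'$.  By Step~1 it is the only such component, and it consists of the three edges met by $e$.  Now
\[
  1\ \ge\ \chi(K_0)\ \ge\ \chi(L)-\chi(L')\ \ge\ \chi(L)+1 .
\]
Hence $\chi(L)=0$ and $K_0$ is a tree.  Its edges pairwise intersect by Step~1, so it is a claw.

\step{Step 4: every vertex of degree one is in a claw.}
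By Steps~2 and~3, $L$ has a claw and exactly ten vertices.  As $V(L)$ covers $U$, each $v\in V(L)$ belongs to an edge of $U$ containing no other vertex of $L$.  If $d(v)=1$, this edge meets exactly three members of $N$, including the one containing $v$.  Step~3 applies.

\step{Step 5: removing the claws.}
Let $j\ge1$ be the number of claws, and let $L_0$ be the rest of $L$.  It has $10-3j$ edges, $10-4j$ vertices, minimum degree at least two, and matching number at most $3-j$.  In particular $j\le2$.

\case{Case 1: $j=1$.}  Two vertices cover $L_0$.  The degrees of the other four sum to at most seven, so one of them is less than two, a contradiction.

\case{Case 2: $j=2$.}  Now $L_0$ consists of four edges with the same label.  Choose $n$ in one claw and $n'$ in the other.  In the tight hypergraph $H-n$, the edge $n'$ misses all four, contrary to Lemma~\ref{lem:star}(c).  \qed

%------------------------------------------------------------------
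\section{Proof of Theorem~\ref{thm:general}}
%------------------------------------------------------------------

DeBiasio, Kamel, McCourt and Sheats proved that if the edges of a complete $3$-partite graph are colored with three colors, then at most three monochromatic components cover its vertices~\cite[\S5, the case $r=4$ of Conjecture~2.3]{DKMS}.  We use the hypergraph form of this result.

\begin{theorem}[\cite{DKMS}]\label{thm:dkms}
If $G$ is intersecting and its edges use at least three vertices of $V_4$, then $G$ has a cover of size at most three that avoids $V_4$.
\end{theorem}

To pass to this form, split the edges of $G$ into three nonempty classes so that edges with the same $V_4$-vertex stay together, and color each pair from different classes by a part in which they meet.  The edges in a component of color $i$ share a vertex of $V_i$.

Fix a maximum matching $M$ of $H$, and put $k\eqdef\abs M$.  For $m\in M$, an \emph{$i$-petal} of $m$ is an edge $p$ with $p\cap V(M)=\{m_i\}$.  Any two petals of $m$ intersect, since otherwise they could replace $m$.  Petals with different indices must intersect outside $V(M)$.  A \emph{frame} at $m$ is a family $F=\{m,p^1,p^2,p^3,p^4\}$ in which $p^i$ is an $i$-petal of $m$.  Its vertices outside $m$ are its \emph{outer} vertices.

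\begin{lemma}\label{lem:frame}
Let $F$ be a frame at $m$.
\begin{enumerate}
\item[(a)] $F$ has at most seven outer vertices.
\item[(b)] A cover of $F$ of size at most two consists of two vertices of the same part.
\item[(c)] A cover of $F$ by three vertices from different parts contains exactly one vertex of $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An outer vertex in $V_i$ is not in $p^i$, so it belongs to at most three petals of $F$.  Let $s$ outer vertices belong to exactly two petals, and $t$ to three.  All six pairs of petals intersect, and two triples of petals account for at most five pairs.  So $s\ge6,3,1$ when $t=0,1,2$, respectively.  In all cases $s+2t\ge5$, and there are $12-s-2t$ outer vertices.

(b) The cover contains some $m_i$, and its other vertex belongs to all three petals $p^j$ with $j\ne i$.  For $j\ne i$ this vertex is not in $V_j$, since $m_j$ belongs to only one petal of $F$.

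(c) Say the parts are $V_1,V_2,V_3$.  The cover meets $m$.  If it contained $m_1$ and $m_2$, say, then its third vertex would belong to both $p^3$ and $p^4$.  But $p^3_3=m_3\notin p^4$.
\end{proof}

\begin{lemma}[Each frame saves a vertex]\label{lem:saving}
If the edges of a set $R\subseteq M$ have pairwise vertex-disjoint frames, then $\tau(H)\le4k-\abs R$.
\end{lemma}

\begin{proof}
Fix such frames, and let $H'\eqdef H-V(M\setminus R)$.  The union of $t$ disjoint edges of $H'$ covers at least $t$ of the frames.  Otherwise these edges, the edges of $M\setminus R$, and a suitable edge from each uncovered frame would form a matching larger than $M$.  In particular every edge of $H'$ blocks a frame.  It therefore suffices to fix one frame $F=\{m,p^1,\dots,p^4\}$ and to show that the family $B$ of edges of $H'$ blocking $F$ has $\tau(B)\le3$.

Call $g\in B$ \emph{$i$-loose} if $g_i\notin V(F)$.  By Lemma~\ref{lem:frame}(b), each edge of $B$ is $i$-loose for at most one $i$.  Two disjoint edges of $B$ together cover a second frame, and they have at most two vertices outside $V(F)$.  By Lemma~\ref{lem:frame}(b) again, both are $i$-loose for the same $i$.

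\step{The index $i$ does not depend on the pair.}
Suppose that $g,g'\in B$ are disjoint and $4$-loose, while $h,h'\in B$ are disjoint and $3$-loose.  Each of $g,g'$ meets each of $h,h'$, and can do so only in the base.  So we may write the bases of $g,g',h,h'$ as $ab$, $a'b'$, $ab'$, $a'b$, respectively.  The edge $m$ meets both $g$ and $g'$, so it contains one of $a,a',b,b'$; by symmetry, say $m_1=a$.  Lemma~\ref{lem:frame}(c), applied to $g\cap V(F)$ and $h\cap V(F)$, gives $b,b'\notin m$.  Hence $g'_3=m_3$ and $h'_4=m_4$.  Now $p^1$ can meet $g'$ only at $b'$, and $h'$ only at $b$.  This is impossible.

\smallskip
If $B$ is intersecting, Theorem~\ref{thm:gy} applies.  Otherwise we may assume that all its disjoint pairs are $4$-loose.  Identify the vertices of $V_4\setminus V(F)$ to a single vertex.  This makes $B$ intersecting, and its edges use $m_4$, $p^1_4$ and the new vertex.  Theorem~\ref{thm:dkms} gives a cover of size at most three avoiding $V_4$, which also covers the original $B$.
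\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take a maximal collection of pairwise vertex-disjoint frames.  Let $R\subseteq M$ be the set of their matching edges, let $a\eqdef\abs R$, and let $X$ be the set of all their outer vertices.  By Lemmas~\ref{lem:frame}(a) and~\ref{lem:saving}, $\abs X\le7a$ and
\begin{equation}\label{eq:first}
  \tau(H)\le4k-a .
\end{equation}

Let $M_i$ be the set of those $m\in M$ that have no $i$-petal avoiding $X$.  By maximality, each $m\in M\setminus R$ belongs to some $M_i$.  Each $m\in R$ belongs to all four, because an $i$-petal of $m$ meets the petal $p^j$ of its frame, $j\ne i$, in an outer vertex.  Thus $\sum_i\abs{M_i}\ge k+3a$.

For each $i$, the set
\[
  C_i\eqdef\bigl(V(M)\setminus\{m_i:m\in M_i\}\bigr)\cup(X\setminus V_i)
\]
covers $H$.  Indeed, every edge meets $V(M)$, so an edge avoiding the first term is an $i$-petal of some $m\in M_i$.  It then meets $X$, necessarily outside $V_i$.  Averaging over $i$ gives
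\begin{equation}\label{eq:second}
  \tau(H)\le4k-\frac{k+3a}{4}+\frac34\cdot7a=\frac{15k}{4}+\frac{9a}{2}.
\end{equation}
Use~\eqref{eq:first} if $a\ge k/22$, and~\eqref{eq:second} otherwise.  Both give $\tau(H)\le4k-k/22$.
\end{proof}

%------------------------------------------------------------------
\section{Remarks}
%------------------------------------------------------------------

\begin{remark}[Sharpness]
Three vertex-disjoint truncated projective planes of order three have $\nu=3$ and $\tau=9$, so Theorem~\ref{thm:main} is best possible.  We do not know whether ``eight'' can be replaced by ``seven'' in Proposition~\ref{prop:eight}.
\end{remark}

\begin{remark}[What the proofs use]
Theorem~\ref{thm:main} rests only on the theorems of K\H{o}nig and Gy\'arf\'as.  It borrows the framework of~\cite{White} but none of its results, and so it also reproves the case $(4,2)$.  Theorem~\ref{thm:general} needs Theorem~\ref{thm:dkms} as well.  No step relies on computation.
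\end{remark}

\begin{remark}[General $\nu$]
Deleting the vertices of all but three edges of a maximum matching and applying Theorem~\ref{thm:main} gives $\tau\le4\nu-3$.  Hence
\[
  \tau(H)\le4\nu(H)-\max\bigl\{3,\ \lceil\nu(H)/22\rceil\bigr\}\qquad\text{whenever }\nu(H)\ge3 .
\]
For $\nu\ge4$ this falls short of the conjectured bound $3\nu$, which we have neither proved nor disproved.  At $\nu=4$ the largest possible cover number is $12$ or $13$.  Our argument does not carry over to that case, because deleting two disjoint edges from a counterexample guarantees only $\tau\ge5$, whereas Lemma~\ref{lem:star} needs $\tau\ge6$.
\end{remark}

\end{document}
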